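\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Hf}{\widetilde{\mathcal H}}
\newcommand{\D}{\mathcal D_H^{\beta}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ol}{\overline}

\title[Capacities and density conditions under doubling alone]{Riesz and Haj{\l}asz capacities and their density conditions under doubling alone}
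\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-sided formula relating the Riesz $(\beta,p)$-capacity to the relative Haj{\l}asz $(\beta,p)$-capacity, for $1<p<\infty$ and $0<\beta\le1$, in an arbitrary metric space with a doubling measure. It follows that in a complete space the two capacities are comparable if and only if the measure is reverse doubling with an exponent larger than $\beta p$. The endpoint $\beta=1$ is included, and no kernel estimate or connectivity is assumed. We then show that the Haj{\l}asz capacity density condition is self-improving in every such space, complete or not, with a gain of optimal order. This answers a question of Canto and V\"ah\"akangas. The last part of the paper treats the variational $p$-capacity and Triebel--Lizorkin capacities.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<n$, the variational $p$-capacity of a compact set in $\R^n$ is comparable to its Riesz $(1,p)$-capacity. The usual proof differentiates the Riesz potential and applies the theory of singular integrals; see \cite{AH}. In a metric space $X$ with a doubling measure $\mu$, both sides of this comparison have natural counterparts. One is the Riesz $(\beta,p)$-capacity $R_{\beta,p}$, associated with the kernel $d(x,y)^\beta/\mu(B(x,d(x,y)))$. The other is the relative capacity $\cp_{\beta,p}(F,\Omega)$ built on the pointwise gradients of Haj{\l}asz \cite{Ha}. The definitions are recalled in Section~\ref{s.cap}.

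Canto, Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite[Theorem~1.1]{CILV} proved that these capacities are comparable if $X$ is complete, connected and Ahlfors $Q$-regular, $0<\beta<1$ and $Q>\beta p$. In \cite[Corollary~4.5]{CILV}, Ahlfors regularity is replaced by reverse doubling with an exponent $\sigma>\beta p$, together with a H\"older estimate of order $\eta>\beta$ for the kernel. When $\beta=1$, that estimate fails already in $\R^n$, $n\ge2$. Later Lehrb\"ack, Mohanta and V\"ah\"akangas \cite{LMV} compared $R_{\beta,p}$ with relative Haj{\l}asz--Triebel--Lizorkin capacities, one of which is a localized version of $\cp_{\beta,p}$. They need no kernel estimate, but they still assume that $0<\beta<1$ and that $\mu$ is reverse doubling with $\sigma>\beta p$.

Our first result holds for all $0<\beta\le 1$ and requires nothing of $X$ beyond the doubling of $\mu$, which is assumed throughout with a constant $c_\mu$. Write
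\begin{equation}\label{e.Gamma}
\Gamma(x,r)=\biggl(\int_r^{4\diam(X)}\biggl(\frac{t^{\beta p}}{\mu(B(x,t))}\biggr)^{\frac1{p-1}}\frac{dt}{t}\biggr)^{1-p},
\end{equation}
with $\Gamma(x,r)=0$ if the integral diverges. Integrals of this type are familiar from estimates for capacities of annuli; see \cite{Ag} and the references there.

\begin{theorem}\label{t.formula}
Let $1<p<\infty$ and $0<\beta\le1$. There is a constant $C=C(c_\mu,\beta,p)$ such that
\[
C^{-1}R_{\beta,p}(F)\le\min\bigl\{\cp_{\beta,p}(F,B(x,2r)),\,\Gamma(x,r)\bigr\}\le C\,R_{\beta,p}(F)
\]
whenever $x\in X$, $0<r<(1/8)\diam(X)$ and $F\subset\ol{B(x,r)}$ is compact.
\end{theorem}

This formula identifies the spaces in which the two capacities are comparable. We say that $\mu$ is \emph{$\sigma$-reverse doubling} if there is $c_\sigma\ge1$ such that
\begin{equation}\label{e.RD}
\frac{\mu(B(x,r))}{\mu(B(x,R))}\le c_\sigma\Bigl(\frac rR\Bigr)^\sigma
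\quad\text{whenever } 0<r<R\le2\diam(X)\text{ and }B(x,r)\ne\{x\}.
\end{equation}
If $X$ has no isolated points, this is the quantitative reverse doubling condition of \cite{CILV,LMV}. The exemption of one-point balls also admits spaces such as $\Z^n$.

\begin{theorem}\label{t.iff}
Let $1<p<\infty$ and $0<\beta\le1$, and let $X$ be complete. The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is $C>0$ such that
\[
C^{-1}R_{\beta,p}(E\cap\ol{B(x,r)})\le\cp_{\beta,p}\bigl(E\cap\ol{B(x,r)},B(x,2r)\bigr)\le C\,R_{\beta,p}(E\cap\ol{B(x,r)})
\]
for all closed sets $E\subset X$, all $x\in E$ and all $0<r<(1/8)\diam(X)$.
\item[\textup{(ii)}] The measure $\mu$ is $\sigma$-reverse doubling for some $\sigma>\beta p$.
\end{enumerate}
\end{theorem}

In particular, \cite[Theorem~1.1]{CILV} extends to $\beta=1$ and to disconnected spaces. Relative to \cite{LMV}, the new points are the first order case $\beta=1$, the necessity of (ii), and the formula that survives when (ii) fails. Both theorems are proved in Section~\ref{s.comp}, after the preparations in Sections~\ref{s.prelim} and~\ref{s.cap}. The proof never estimates the smoothness of a Riesz potential. Instead, the local part of the potential of $f$ is majorized by a sum of distance functions to the level sets of the maximal function $Mf$, and a Haj{\l}asz gradient of this sum can be read off directly.

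Our second subject is capacity density conditions. Lewis \cite{Lew} showed that the Riesz capacity density condition in $\R^n$ is self-improving. For the variational $p$-capacity in spaces with a Poincar\'e inequality, the corresponding result is in \cite{BMS,LTV}. Canto and V\"ah\"akangas \cite{CV} proved the self-improvement of the Haj{\l}asz capacity density condition in complete geodesic spaces, using Keith--Zhong techniques and local Hardy inequalities. The self-improvement theorems for density conditions in \cite{CILV,LMV,IMV} rest on \cite{CV} and inherit these two hypotheses. It is asked in the introduction of \cite{CV} how far the hypotheses can be relaxed, and in particular whether the result holds in complete connected spaces. We show that both can be dropped.

\begin{theorem}\label{t.self}
Let $1<p<\infty$ and $0<\beta\le1$. There is $c=c(c_\mu,\beta,p)>0$ with the following property. If a closed set $E\subset X$ satisfies the Haj{\l}asz $(\beta,p)$-capacity density condition with a constant $0<c_0\le1$, then $E$ satisfies the Haj{\l}asz $(\gamma,s)$-capacity density condition for all $0<\gamma\le1$ and $1<s<\infty$ such that
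\[
\gamma s>\beta p-c\,c_0^{1/(p-1)}.
\]
\end{theorem}

The exponent $1/(p-1)$ is optimal by Example~\ref{ex.rate}. The proof, given in Sections~\ref{s.content} and~\ref{s.density}, passes directly from capacity to Hausdorff content and uses no Hardy inequalities. It also extends Lewis' theorem to Riesz capacities of every order $\beta>0$ in complete spaces satisfying \eqref{e.RD} with $\sigma>\beta p$; see Theorem~\ref{t.Rdensity}. This removes from \cite[Theorem~6.4 and Corollary~6.5]{CILV} the assumption that $X$ is geodesic.

Finally, Section~\ref{s.other} contains the consequences for the variational $p$-capacity and for the Haj{\l}asz--Triebel--Lizorkin capacities.

\section{Preliminaries}\label{s.prelim}

\subsection{Metric spaces}
Our setting is that of \cite{CILV}. Thus $(X,d)$ is a metric space with at least two points, and $\mu$ is a complete Borel measure such that
\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty
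\]
for all open balls $B=B(x,r)$. Here $tB=B(x,tr)$, radii are always finite, and $\ol B$ is the closure of $B$.

Unless stated otherwise, $1<p<\infty$, $p'=p/(p-1)$ and $\beta>0$. Whenever Haj{\l}asz gradients or capacities occur, also $\beta\le1$. The implicit constants in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $c_\mu$, $\beta$ and $p$.

We use the following standard consequences of doubling; see \cite[Chapter~3]{BB}. Bounded sets are totally bounded, so closed bounded sets are compact if $X$ is complete. The ball $5B$ can be covered by $C(c_\mu)$ balls that are centered in $5B$ and have the same radius as $B$. If $f_A$ denotes the integral average of $f$ over $A$, then the noncentered maximal function $Mf(y)=\sup_{B\ni y}|f|_B$ satisfies $\|Mf\|_p\lesssim\|f\|_p$.

We abbreviate
\[
h_s(x,r)=r^{-s}\mu(B(x,r)),\qquad h=h_{\beta p}.
\]
By doubling, $h(y,t)\approx h(x,r)$ if $t\approx r$ and $d(x,y)\lesssim r$. For $f\ge0$, H\"older's inequality gives
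\begin{equation}\label{e.holder}
t^\beta f_{B(y,t)}\le h(y,t)^{-1/p}\|f\|_{L^p(B(y,t))}.
\end{equation}

\subsection{H\"older functions and Haj{\l}asz gradients}
The class $\Lip_\beta(X)$ consists of the functions $u\colon X\to\R$ that satisfy $|u(y)-u(z)|\le\kappa\,d(y,z)^\beta$ for some constant $\kappa$. A measurable function $g\colon X\to[0,\infty]$ is a \emph{Haj{\l}asz $\beta$-gradient} of $u$, written $g\in\D(u)$, if
\begin{equation}\label{e.haj}
|u(y)-u(z)|\le d(y,z)^\beta\bigl(g(y)+g(z)\bigr)
\end{equation}
for all $y,z$ outside a set of measure zero. If $u,\psi\in\Lip_\beta(X)$ are bounded, $\psi$ has H\"older constant $\kappa$ and $g\in\D(u)$, then by the Leibniz rule \cite[Lemma~2.2]{CILV} we have $u\psi\in\Lip_\beta(X)$ and
\begin{equation}\label{e.leibniz}
\bigl(g\|\psi\|_\infty+\kappa|u|\bigr)\chi_{\{\psi\ne0\}}\in\D(u\psi).
\end{equation}
In particular, $\kappa\chi_{\{\psi\neq0\}}\in\D(\psi)$.

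Let $u$ be continuous, $g\in\D(u)\cap L^p(X)$ and $B=B(y,t)$. Integrating \eqref{e.haj} over $B\times B$ yields the Poincar\'e inequality
\begin{equation}\label{e.poincare}
\|u-u_B\|_{L^s(B)}\le2(2t)^\beta\|g\|_{L^s(B)},\qquad 1\le s\le p.
\end{equation}
Hence, for every ball $A\subset B$,
\begin{equation}\label{e.avg}
|u_A-u_B|\le 4\,\frac{\mu(B)}{\mu(A)}\,t^\beta g_B.
\end{equation}
With $t_j=2^{-j}t$, telescoping then gives
\begin{equation}\label{e.tele}
|u_{B(y,t_{n+1})}-u_{B(y,t)}|\le4c_\mu\sum_{j=0}^nt_j^\beta\,g_{B(y,t_j)},\qquad n\ge0.
\end{equation}
These three estimates use \eqref{e.haj} only for points of $B$.

\subsection{Riesz potentials}
For measurable $f\colon X\to[0,\infty]$, the Riesz potential is
\[
I_\beta f(y)=\int_Xk(y,z)f(z)\,d\mu(z),\qquad k(y,z)=\frac{d(y,z)^\beta}{\mu(B(y,d(y,z)))}.
\]
As in \cite{LMV}, the point $z=y$ is omitted, that is, $k(y,y)=0$. We also use the local potential
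\[
J^\rho f(y)=\sum_{j=0}^\infty(2^{-j}\rho)^\beta f_{B(y,2^{-j}\rho)},\qquad\rho>0.
\]
A decomposition of $B(y,\rho)$ into dyadic annuli shows that
\begin{equation}\label{e.IJ}
\int_{B(y,\rho)}k(y,z)f(z)\,d\mu(z)\le c_\mu J^\rho f(y).
\end{equation}
The following converse will take the place of chaining arguments, which need connectivity.

\begin{lemma}\label{l.JI}
If $f\ge0$ is measurable, $y\in X$ and $0<\rho\le4\diam(X)$, then $J^\rho f(y)\lesssim I_\beta(Mf)(y)$.
\end{lemma}

\begin{proof}
For $j\in\Z$ let $t_j=2^j\rho$ and $B_j=B(y,t_j)$. The set $S=\{j\in\Z:B_j\ne B_{j-1}\}$ is nonempty, since $X\ne\{y\}$. For $j\in S$, choose $w_j\in B_j\setminus B_{j-1}$ and put $D_j=B(w_j,t_{j-2})$. Then
\[
D_j\subset B_{j+1}\setminus B_{j-2}\quad\text{and}\quad B_{j+1}\subset16D_j.
\]
In particular, no point lies in more than three of the balls $D_j$. For $z\in D_j$ we have $k(y,z)\ge t_{j-2}^\beta/\mu(B_{j+1})$ and $Mf(z)\ge f_{B_{j+1}}$. Therefore
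\begin{equation}\label{e.active}
\sum_{j\in S}t_j^\beta f_{B_{j+1}}\lesssim\sum_{j\in S}\int_{D_j}k(y,z)Mf(z)\,d\mu(z)\le3I_\beta(Mf)(y).
\end{equation}

We assign an index $j(i)\in S$ to each $i\le0$. If $B_i\ne X$, let $j(i)$ be the least element of $S$ that exceeds $i$. Then $B_i=B_{j(i)-1}$. If $B_i=X$, let $j(i)=\max S$. Then $B_{j(i)}=X=B_i$, and $t_i\le4\diam(X)\le8t_{j(i)}$. In both cases $i\le j(i)+3$ and $f_{B_i}\le c_\mu^2f_{B_{j(i)+1}}$. Consequently
\[
J^\rho f(y)=\sum_{i\le0}t_i^\beta f_{B_i}\le c_\mu^2\sum_{j\in S}f_{B_{j+1}}\sum_{i\le j+3}t_i^\beta\lesssim\sum_{j\in S}t_j^\beta f_{B_{j+1}},
\]
and \eqref{e.active} finishes the proof.
\end{proof}

\section{Haj{\l}asz and Riesz capacities}\label{s.cap}

The first two capacities below are those of \cite{CILV}. The third is auxiliary.

\begin{definition}
Let $\Omega\subset X$ be bounded and open. The \emph{Haj{\l}asz $(\beta,p)$-capacity} of a closed set $F\subset\Omega$ is
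\[
\cp_{\beta,p}(F,\Omega)=\inf\int_Xg^p\,d\mu,
\]
where the infimum is over all $g\in\D(u)$ and all \emph{test functions} $u\in\Lip_\beta(X)$ with $u\ge1$ in $F$ and $u=0$ in $X\setminus\Omega$. For any $F\subset X$ and $r>0$, the \emph{Riesz $(\beta,p)$-capacity} and its local version are
\begin{align*}
R_{\beta,p}(F)&=\inf\bigl\{\|f\|_p^p:f\ge0,\ I_\beta f\ge1\text{ in }F\bigr\},\\
L_r(F)&=\inf\bigl\{\|f\|_p^p:f\ge0,\ J^rf\ge1\text{ in }F\bigr\}.
\end{align*}
\end{definition}

By truncation, it suffices to use test functions with $0\le u\le1$. In a disconnected space the Haj{\l}asz capacity of a ball can be much smaller than $h(x,r)$, but the following estimates remain available.

\begin{lemma}\label{l.ball}
Let $B=B(x,r)$.
\begin{enumerate}
\item[\textup{(a)}] We have $\cp_{\beta,p}(\ol B,2B)\lesssim h(x,r)$.
\item[\textup{(b)}] If $d(x,w)=10r$ for some $w\in X$, then $\cp_{\beta,p}(\ol B,2B)\gtrsim h(x,r)$.
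\item[\textup{(c)}] If $u\in\Lip_\beta(X)$, $0\le u\le1$, $u=0$ in $X\setminus2B$ and $u_{2B}\ge1/2$, then $\cp_{\beta,p}(\ol B,2B)\lesssim\|g\|_p^p$ for all $g\in\D(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The test function $\psi=\max\{0,1-r^{-\beta}\dist(\cdot,B)^\beta\}$ has H\"older constant $r^{-\beta}$, so $r^{-\beta}\chi_{2B}\in\D(\psi)$. This gives (a).

For (b), let $u$ be a test function and $g\in\D(u)$. Then $1\le(12r)^\beta(g(y)+g(z))$ for almost all $y\in B$ and $z\in B(w,r)$. Averaging and using \eqref{e.holder}, we get $1\lesssim h(x,r)^{-1/p}\|g\|_p$.

For (c), let $a=u_{2B}$ and $v=u/a+\psi\cdot(1-u/a)$. Then $v=1$ in $\ol B$ and $v=0$ outside $2B$. By \eqref{e.leibniz}, the function $4g+2r^{-\beta}|u-a|\chi_{2B}$ belongs to $\D(v)$. By \eqref{e.poincare}, its $L^p$-norm is $\lesssim\|g\|_p$.
\end{proof}

For $0<r\le2\diam(X)$, write
\[
\phi_x(t)=h(x,t)^{1/(1-p)},\qquad T_x(r)=\int_r^{4\diam(X)}\phi_x(t)\,\frac{dt}t,
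\]
so that $\Gamma(x,r)=T_x(r)^{1-p}$ by \eqref{e.Gamma}. Integration over $(r,2r)$ shows that
\begin{equation}\label{e.Gh}
\phi_x(r)\lesssim T_x(r),\quad\text{that is,}\quad\Gamma(x,r)\lesssim h(x,r).
\end{equation}
The next lemma separates the contributions of small and large scales to the Riesz capacity. The case distinction in its proof follows \cite[Section~4]{CILV}.

\begin{lemma}\label{l.riesz}
Let $B=B(x,r)$ with $0<r<(1/8)\diam(X)$, and let $F\subset\ol B$. Then
\[
R_{\beta,p}(F)\approx\min\{L_r(F),\Gamma(x,r)\}\qquad\text{and}\qquad R_{\beta,p}(\ol B)\approx\Gamma(x,r).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l.JI} and the boundedness of $M$ give $R_{\beta,p}(F)\lesssim L_r(F)$.

Let $t_j=2^jr$, $a_j=\phi_x(t_j)$ and $P=\{j\ge1:t_j\le4\diam(X)\}$. By doubling, $\sum_{j\in P}a_j\approx T_x(r)$. For $n\in P$, put $A_n=a_1+\dots+a_n$ and
\[
f=\max_{1\le j\le n}a_jt_j^{-\beta}\chi_{B(x,t_{j+1})}.
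\]
Then $\|f\|_p^p\le c_\mu\sum_{j=1}^na_j^p\,h(x,t_j)=c_\mu A_n$. If $y\in\ol B$, then $B(y,t_j)\subset B(x,t_{j+1})$ for $j\ge1$, and so $J^{t_n}f(y)\ge A_n$. By Lemma~\ref{l.JI}, a constant multiple of $Mf/A_n$ is admissible for $R_{\beta,p}(\ol B)$. Hence $R_{\beta,p}(\ol B)\lesssim A_n^{1-p}$ for all $n\in P$, and thus
\[
R_{\beta,p}(F)\le R_{\beta,p}(\ol B)\lesssim\Gamma(x,r).
\]

For the lower bounds we may assume that $\Gamma(x,r)>0$. Let $y\in\ol B$. The annuli $B(y,t_j)\setminus B(y,t_{j-1})$, $j\in P$, cover $X\setminus B(y,r)$, whence
\[
\int_{X\setminus B(y,r)}k(y,z)^{p'}\,d\mu(z)\le\sum_{j\in P}\frac{t_j^{\beta p'}\mu(B(y,t_j))}{\mu(B(y,t_{j-1}))^{p'}}\lesssim T_x(r).
\]
By \eqref{e.IJ} and H\"older's inequality, every $f\ge0$ satisfies
\[
I_\beta f(y)\le c_\mu J^rf(y)+C\,\Gamma(x,r)^{-1/p}\|f\|_p,
\]
with $C=C(c_\mu,\beta,p)$. Suppose that $I_\beta f\ge1$ in $F$. If the last term is at least $1/2$, then $\|f\|_p^p\gtrsim\Gamma(x,r)$. Otherwise $J^r(2c_\mu f)\ge1$ in $F$, and $\|f\|_p^p\gtrsim L_r(F)$. This proves the first claim.

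Finally, $J^rf\lesssim r^\beta Mf$ implies $L_r(\ol B)\gtrsim h(x,r)$. The second claim now follows from the first and \eqref{e.Gh}.
\end{proof}

Reverse doubling with an exponent above $\beta p$ is exactly what is needed to reverse \eqref{e.Gh}.

\begin{lemma}\label{l.RD}
The measure $\mu$ is $\sigma$-reverse doubling for some $\sigma>\beta p$ if and only if there is $K>0$ such that
\begin{equation}\label{e.TK}
T_x(r)\le K\phi_x(r)\quad\text{whenever }0<r\le2\diam(X)\text{ and }B(x,r)\ne\{x\}.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{e.RD}. With $2^\sigma c_\sigma$ in place of $c_\sigma$, it holds also for $R\le4\diam(X)$, since balls of radius at least $2\diam(X)$ equal $X$. Hence
\[
\phi_x(t)\le C\,(r/t)^{(\sigma-\beta p)/(p-1)}\phi_x(r),\qquad r<t\le4\diam(X),
\]
whenever $B(x,r)\neq\{x\}$. Integration gives \eqref{e.TK}.

Assume \eqref{e.TK}, and let $x$, $r$ and $R$ be as in \eqref{e.RD}. On $[r,R]$ the function $T_x$ is positive and Lipschitz, and $T_x'(t)=-\phi_x(t)/t\le-T_x(t)/(Kt)$ almost everywhere. Using also \eqref{e.Gh}, we obtain
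\[
\phi_x(R)\lesssim T_x(R)\le(r/R)^{1/K}T_x(r)\le K(r/R)^{1/K}\phi_x(r).
\]
This is \eqref{e.RD} with $\sigma=\beta p+(p-1)/K$.
\end{proof}

\section{Comparability of Riesz and Haj{\l}asz capacities}\label{s.comp}

In this section we prove Theorems~\ref{t.formula} and~\ref{t.iff}. We start with the easier inequality, which for connected spaces is \cite[Theorem~4.2]{CILV}.

\begin{theorem}\label{t.lower}
Let $B=B(x,r)$ with $0<r<(1/8)\diam(X)$, and let $F\subset\ol B$ be closed. Then $R_{\beta,p}(F)\lesssim\cp_{\beta,p}(F,2B)$.
\end{theorem}

\begin{proof}
Let $u$ be a test function and $g\in\D(u)\cap L^p(X)$. Choose any $w\in X$ with $D=d(x,w)\ge4r$; such points exist because $\diam(X)>8r$. The ball $W=B(w,D/2)$ does not meet $2B$, so $u_W=0$. For $y\in F$ we have $W\subset B(y,2D)\subset8W$. Letting $n\to\infty$ in \eqref{e.tele} and using \eqref{e.avg}, we find that
\begin{equation}\label{e.repr}
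1\le|u(y)-u_{B(y,2D)}|+|u_{B(y,2D)}-u_W|\lesssim J^{2D}g(y),\qquad y\in F.
\end{equation}
By Lemma~\ref{l.JI}, $I_\beta(Mg)\gtrsim1$ in $F$. Thus $R_{\beta,p}(F)\lesssim\|Mg\|_p^p\lesssim\|g\|_p^p$.
\end{proof}

The converse rests on the following construction. Working with the level sets of a maximal function is a classical device from Calder\'on--Zygmund and atomic decompositions. Here we only need the distances to these sets.

\begin{lemma}\label{l.majorant}
Let $0<\beta\le1$ and $B=B(x,r)$, let $f\ge0$ be measurable, and put $G=\chi_{2B}Mf$. For $m,n\in\Z$, define
\[
\delta_m(y)=\min\bigl\{r,\dist(y,\{G\le2^m\})\bigr\},\qquad U_n=\sum_{m=-\infty}^n2^m\delta_m^\beta,
\]
where $\dist(y,\emptyset)=\infty$. Then
\begin{enumerate}
\item[\textup{(a)}] $U_n\in\Lip_\beta(X)$, $U_n=0$ in $X\setminus2B$, and $2G\in\D(U_n)$;
\item[\textup{(b)}] $\sup_nU_n(y)\ge(1-2^{-\beta})J^rf(y)$ for every $y\in\ol B$.
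\end{enumerate}
\end{lemma}

\begin{proof}
We use the elementary inequalities
\begin{equation}\label{e.dyadic}
a\le\sum_{m\in\Z:\,2^m<a}2^m\le2a,\qquad0\le a\le\infty.
\end{equation}
Each $\delta_m$ is $1$-Lipschitz and bounded by $r$. Thus $\delta_m^\beta$ is $\beta$-H\"older with constant $1$, and $U_n$ is finite and $\beta$-H\"older with constant $2^{n+1}$. Moreover, $\delta_m(y)=0$ if $G(y)\le2^m$. Hence $U_n$ vanishes outside $2B$, and for all $y,z\in X$,
\[
|U_n(y)-U_n(z)|\le d(y,z)^\beta\sum_{m:\,2^m<\max\{G(y),G(z)\}}2^m\le2\,d(y,z)^\beta\bigl(G(y)+G(z)\bigr).
\]
This proves (a).

Let $y\in\ol B$ and $r_j=2^{-j}r$, $j\ge0$. The balls $B(y,r_j)$ lie in $2B$. So if $f_{B(y,r_j)}>2^m$, then $G>2^m$ at every point of $B(y,r_j)$, and therefore $r_j\le\delta_m(y)$. By \eqref{e.dyadic},
\[
J^rf(y)\le\sum_{j\ge0}r_j^\beta\sum_{m:\,2^m<f_{B(y,r_j)}}2^m
\le\sum_{m\in\Z}2^m\sum_{j:\,r_j\le\delta_m(y)}r_j^\beta
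\le\frac1{1-2^{-\beta}}\sum_{m\in\Z}2^m\delta_m(y)^\beta,
\]
which is (b).
\end{proof}

\begin{theorem}\label{t.upper}
Let $B=B(x,r)$ and let $F\subset\ol B$ be compact. Then $\cp_{\beta,p}(F,2B)\lesssim L_r(F)$.
\end{theorem}

\begin{proof}
Let $f\ge0$ satisfy $J^rf\ge1$ in $F$, let $G$ and $U_n$ be as in Lemma~\ref{l.majorant}, and put $b=(1-2^{-\beta})/2$. The open sets $\{U_n>b\}$ increase with $n$ and cover $F$, so one of them contains $F$. For this $n$, the function $U_n/b$ is a test function with the gradient $2G/b$. Hence $\cp_{\beta,p}(F,2B)\lesssim\|Mf\|_p^p\lesssim\|f\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.formula}]
Let $B=B(x,r)$. We apply Theorem~\ref{t.lower} and Lemma~\ref{l.riesz}, then Theorem~\ref{t.upper}, and then Lemma~\ref{l.riesz} again:
\[
R_{\beta,p}(F)\lesssim\min\{\cp_{\beta,p}(F,2B),\Gamma(x,r)\}\lesssim\min\{L_r(F),\Gamma(x,r)\}\lesssim R_{\beta,p}(F).\qedhere
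\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.iff}]
Assume (ii), so that \eqref{e.TK} holds, and let $B=B(x,r)$ with $0<r<(1/8)\diam(X)$. The sets $E\cap\ol B$ are compact. By Theorem~\ref{t.formula} and monotonicity, (i) follows once we show that $\cp_{\beta,p}(\ol B,2B)\le C\,\Gamma(x,r)$. Put
\[
\delta=\max\{r,\dist(x,X\setminus\{x\})\}\le\diam(X).
\]
Then $\cp_{\beta,p}(\ol B,2B)\lesssim h(x,\delta)$. Indeed, for $\delta=r$ this is Lemma~\ref{l.ball}(a). For $\delta>r$ we have $\ol B=\{x\}$, and $\chi_{\{x\}}$ is a test function with the gradient $\delta^{-\beta}\chi_{\{x\}}$. Next, $\phi_x(t)=(t/\delta)^{\beta p'}\phi_x(\delta)$ for $r\le t\le\delta$, and $B(x,2\delta)\ne\{x\}$. Thus
\[
T_x(r)\lesssim\phi_x(\delta)+T_x(2\delta)\lesssim(1+K)\phi_x(\delta).
\]
In other words, $h(x,\delta)\lesssim(1+K)^{p-1}\Gamma(x,r)$, and (i) follows.

Assume (i), and let $0<r\le2\diam(X)$ with $B(x,r)\ne\{x\}$. Choose $w\in B(x,r)$ such that $2d(x,w)>\sup_{z\in B(x,r)}d(x,z)$, and put $\rho=d(x,w)/10$. Then $\rho<(1/8)\diam(X)$, $\rho<r$ and $B(x,r)\subset B(x,20\rho)$. By Lemma~\ref{l.ball}(b), condition (i) with $E=X$, and Lemma~\ref{l.riesz},
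\[
h(x,r)\lesssim h(x,\rho)\lesssim\cp_{\beta,p}\bigl(\ol{B(x,\rho)},B(x,2\rho)\bigr)\lesssim C\,\Gamma(x,\rho)\le C\,\Gamma(x,r).
\]
This is \eqref{e.TK}, and Lemma~\ref{l.RD} gives (ii).
\end{proof}

Neither $p>1$ nor completeness can be omitted from Theorem~\ref{t.iff}, and ``compact'' cannot be replaced by ``closed'' in Theorem~\ref{t.formula}.

\begin{example}\label{ex.plane}
Let $\beta=1$ and consider $\R^2$ with the Lebesgue measure. Let $B=B(0,r)$ and $F=[-r,r]\times\{0\}$. If $u$ is a test function for $(F,2B)$ and $g$ is a locally integrable Haj{\l}asz gradient of $u$, then $|\nabla u|\le Cg$ almost everywhere, by \eqref{e.poincare} and differentiation. Integration along vertical lines gives
\begin{equation}\label{e.plane}
\int_{2B}g\,d\mu\ge cr.
\end{equation}

(a) Let $p=1$. Then $\cp_{1,1}(F,2B)\ge cr$. For $0<t<r/2$, the characteristic function $f$ of the $t$-neighbourhood of $F$ satisfies $\|f\|_1\le Crt$ and $I_1f\ge ct\log(r/t)$ in $F$. Letting $t\to0$, we see that $R_{1,1}(F)=0$.

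(b) Let $1<p<2$ and $X=\R^2\setminus((\R\setminus\Q)\times\{0\})$. This space is connected and Ahlfors $2$-regular, so $\Gamma(0,r)>0$. The set $F\cap X$ is countable and closed in $X$. Points have zero Riesz capacity by Lemma~\ref{l.riesz} and \eqref{e.Gh}, so $R_{1,p}(F\cap X)=0$ by countable subadditivity. On the other hand, test functions for $F\cap X$ extend by continuity to test functions for $F$ in $\R^2$. By \eqref{e.plane} and H\"older's inequality, the Haj{\l}asz $(1,p)$-capacity of $F\cap X$ relative to $2B\cap X$ is positive.
\end{example}

\section{Hausdorff content density condition}\label{s.content}

As in \cite{CV,CILV}, capacity density conditions will be characterized by Hausdorff contents. Since $X$ may be incomplete, we also need contents defined by finite covers.

\begin{definition}
Let $q>0$ and $\rho>0$. For a bounded set $F\subset X$, let
\[
\Ha^{\mu,q}_\rho(F)=\inf\Bigl\{\sum_kh_q(y_k,t_k):F\subset\bigcup_kB(y_k,t_k),\ 0<t_k\le\rho\Bigr\},
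\]
where the covers are at most countable. Let $\Hf^{\mu,q}_\rho(F)$ be the same infimum over finite covers. A closed set $E\subset X$ satisfies the \emph{content density condition of codimension $q$} if there is $c_1>0$ such that
\begin{equation}\label{e.content}
\Hf^{\mu,q}_r(E\cap\ol{B(x,r)})\ge c_1h_q(x,r)\quad\text{for all }x\in E\text{ and }0<r<\diam(E).
\end{equation}
\end{definition}

The two contents agree on compact sets. Hence, if $X$ is complete, \eqref{e.content} is the Hausdorff content density condition of \cite{CV,CILV}; see \cite[Remark~5.2]{CILV}.

The passage from content to capacity is standard; compare \cite[Lemma~5.4]{CILV}. We include the argument in order to keep track of finite covers.

\begin{lemma}\label{l.cover}
Let $0<q<\beta p$, $r>0$, $r_j=2^{-j}r$ and $n\in\N\cup\{\infty\}$. Let $F\subset X$ be bounded, and let $f\ge0$ satisfy $\sum_{j=0}^nr_j^\beta f_{B(y,r_j)}\ge1$ for all $y\in F$. Then
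\[
\Ha^{\mu,q}_r(F)\le C(c_\mu,\beta,p,q)\,r^{\beta p-q}\|f\|_p^p.
\]
If $n<\infty$, the same bound holds for $\Hf^{\mu,q}_r(F)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\beta-q/p>0$. Since $\sum_{j\ge0}(1-2^{-\varepsilon})2^{-j\varepsilon}=1$, for each $y\in F$ there is a finite $j\le n$ with $r_j^\beta f_{B(y,r_j)}\ge(1-2^{-\varepsilon})2^{-j\varepsilon}$. By \eqref{e.holder}, the ball $B_y=B(y,r_j)$ satisfies
\[
h_q(y,r_j)\le Cr^{\beta p-q}\int_{B_y}f^p\,d\mu.
\]
The $5r$-covering lemma \cite[Lemma~1.7]{BB} gives a countable disjoint family of balls $B_y$ such that the balls $5B_y$ cover $F$. If $n<\infty$, the radii are bounded from below and the family is finite. Cover each selected $5B_y$ by $C(c_\mu)$ balls that are centered in $5B_y$ and have the radius of $B_y$. Summing the above estimates and using doubling, we obtain the claim.
\end{proof}

The opposite passage has two steps. The first shows that a set of large capacity has a very large packing at one of the first $n$ dyadic scales. It averages cut-off functions over scales, as in the classical proof that sets of finite $(n-p)$-dimensional measure in $\R^n$ have zero $p$-capacity; see \cite[Section~4.7]{EG}.

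\begin{lemma}\label{l.scales}
Let $F\subset\ol{B(x,\rho)}$ be closed and nonempty, and let $n\in\N$. There are $t\in[2^{-n}\rho,\rho/2]$ and finitely many pairwise disjoint balls $B(x_i,t)$, with $x_i\in F$, such that
\[
\sum_ih(x_i,t)\gtrsim n^{p-1}L_\rho(F).
\]
If $\beta\le1$, then also $\sum_ih(x_i,t)\gtrsim n^{p-1}\cp_{\beta,p}(F,B(x,2\rho))$.
\end{lemma}

\begin{proof}
Let $\rho_j=2^{-j}\rho$ and $F_j=\{y\in X:\dist(y,F)<\rho_j\}$, and define
\[
g=\frac1n\sum_{j=1}^n\rho_j^{-\beta}\chi_{F_j},\qquad u=\frac1n\sum_{j=1}^n\max\bigl\{0,1-\rho_j^{-\beta}\dist(\cdot,F)^\beta\bigr\}.
\]
If $y\in F$ and $1\le j\le n$, then $B(y,\rho_j)\subset F_j$ and $\rho_j^\beta g_{B(y,\rho_j)}\ge1/n$. Thus $J^\rho g\ge1$ in $F$. If $\beta\le1$, then $u$ is a test function for $\cp_{\beta,p}(F,B(x,2\rho))$ and $g\in\D(u)$. So each of the capacities in the statement is at most $\|g\|_p^p$.

At every point, the sum defining $g$ is at most $(1-2^{-\beta})^{-1}$ times its largest term. Hence
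\[
\|g\|_p^p\lesssim n^{-p}\sum_{j=1}^n\rho_j^{-\beta p}\mu(F_j)\le n^{1-p}\rho_k^{-\beta p}\mu(F_k)
\]
for some $1\le k\le n$. Let $t=\rho_k$, and let $\{x_i\}$ be a maximal subset of $F$ with mutual distances at least $2t$. This set is finite, the balls $B(x_i,t)$ are pairwise disjoint, and the balls $B(x_i,3t)$ cover $F_k$. Therefore $t^{-\beta p}\mu(F_k)\le c_\mu^2\sum_ih(x_i,t)$.
\end{proof}

The second step turns a gain by the factor $2$ within $N$ dyadic scales into a gain of $1/N$ in codimension. It is a Cantor construction combined with the mass distribution principle. Constructions of this kind are used, for instance, in \cite{Le} to pass from the Assouad codimension to Hausdorff contents.

\begin{lemma}\label{l.tree}
Let $E\subset X$ be closed, and let $N>1/(\beta p)$ be an integer. Assume that for every $x\in E$ and $0<r<\diam(E)$ there are $t\in[2^{-N}r,r/2]$ and finitely many pairwise disjoint balls $B(x_i,t)\subset B(x,r)$, with $x_i\in E$, such that
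\begin{equation}\label{e.branch}
\sum_ih(x_i,t)\ge2h(x,r).
\end{equation}
Then $E$ satisfies \eqref{e.content} with $q=\beta p-1/N$.
\end{lemma}

\begin{proof}
Fix $x\in E$ and $0<r<\diam(E)$. We build a tree whose vertices are pairs $v=(x_v,r_v)$, and we write $B_v=B(x_v,r_v)$. The root is $(x,r)$, and the children of $v$ are the pairs $(x_i,t)$ that the assumption provides for $(x_v,r_v)$. The balls decrease along each branch, and two of them are disjoint unless one vertex descends from the other.

Give the root the mass $1$, and divide the mass $m_v$ of each vertex among its children $v'$ in proportion to $h(v')$. By \eqref{e.branch}, we have $m_{v'}/h(v')\le\frac12m_v/h(v)$. A vertex $v$ of generation $n$ satisfies $r_v\ge2^{-Nn}r$, and hence
\begin{equation}\label{e.mass}
m_v\le2^{-n}\frac{h(v)}{h(x,r)}\le\Bigl(\frac{r_v}r\Bigr)^{1/N}\frac{h(v)}{h(x,r)}=\frac{r_v^{-q}\mu(B_v)}{h_q(x,r)}.
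\end{equation}

Let $\{B(y_k,t_k)\}$ be a finite cover of $E\cap\ol{B(x,r)}$ with $t_k\le r$. Let $V_k$ be the set of vertices $v$ such that $B_v$ meets $B(y_k,t_k)$, $r_v\le t_k$, and every proper ancestor of $v$ has radius larger than $t_k$. The balls $B_v$, $v\in V_k$, are pairwise disjoint and contained in $B(y_k,3t_k)$, and their radii are at least $2^{-N}t_k$. By \eqref{e.mass},
\[
\sum_{v\in V_k}m_v\le2^{Nq}c_\mu^2\,\frac{h_q(y_k,t_k)}{h_q(x,r)}.
\]
Choose $n$ with $2^{-n}r\le\min_kt_k$. Each vertex $w$ of generation $n$ has its center in some $B(y_k,t_k)$ and has $r_w\le t_k$. So $w$ or one of its ancestors belongs to $V_k$. The masses of generation $n$ add up to $1$, and therefore
\[
1\le\sum_k\sum_{v\in V_k}m_v\le\frac{2^{Nq}c_\mu^2}{h_q(x,r)}\sum_kh_q(y_k,t_k).
\]
This is \eqref{e.content} with $c_1=2^{-Nq}c_\mu^{-2}$.
\end{proof}

We now combine the two steps. The capacity bound is required only at scales where $X$ has no gap around $x$.

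\begin{theorem}\label{t.gain}
Let $E\subset X$ be closed and $0<a\le1$. Assume that whenever $x\in E$, $w\in X$ and $0<d(x,w)<\diam(E)$, the set $F=E\cap\ol{B(x,\rho)}$, with $\rho=d(x,w)/10$, satisfies
\[
L_\rho(F)\ge a\,h(x,\rho),\qquad\text{or}\qquad\beta\le1\ \text{ and }\ \cp_{\beta,p}(F,B(x,2\rho))\ge a\,h(x,\rho).
\]
Then $E$ satisfies \eqref{e.content} for some $q>0$ with $\beta p-q\gtrsim a^{1/(p-1)}$.
\end{theorem}

\begin{proof}
We verify the assumption of Lemma~\ref{l.tree}. Let $\ell=\lceil1/(\beta p)\rceil$, $x\in E$ and $0<r<\diam(E)$. If $B(x,r)=B(x,2^{-\ell}r)$, then $h(x,2^{-\ell}r)\ge2h(x,r)$, and \eqref{e.branch} holds with the single ball $B(x,2^{-\ell}r)$.

Otherwise there is $w\in X$ with $2^{-\ell}r\le d(x,w)<r$. Then $\rho=d(x,w)/10$ satisfies $2^{-\ell-4}r\le\rho<r/10$, so $h(x,\rho)\approx h(x,r)$. For every $n\in\N$, Lemma~\ref{l.scales} gives $t\in[2^{-n-\ell-4}r,r/2]$ and disjoint balls $B(x_i,t)\subset B(x,2\rho)\subset B(x,r)$, centered in $E$, with
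\[
\sum_ih(x_i,t)\ge c\,a\,n^{p-1}h(x,r),\qquad c=c(c_\mu,\beta,p)>0.
\]
Choosing $n=\lceil(2/(ca))^{1/(p-1)}\rceil$, we obtain \eqref{e.branch}.

Thus Lemma~\ref{l.tree} applies with $N=n+\ell+4\lesssim a^{-1/(p-1)}$.
\end{proof}

\section{Equivalence of density conditions}\label{s.density}

We use the density conditions in the form given in \cite[Definitions~6.1 and~6.3]{CILV}. In connected spaces, the first of them is equivalent to the condition studied in \cite{CV}, by \cite[Lemma~3.3]{CILV}.

\begin{definition}
Let $E\subset X$ be closed. We say that $E$ satisfies the \emph{Haj{\l}asz $(\beta,p)$-capacity density condition}, with a constant $0<c_0\le 1$, if
\[
\cp_{\beta,p}(E\cap\ol B,2B)\ge c_0\cp_{\beta,p}(\ol B,2B)
\]
for all $B=B(x,r)$ with $x\in E$ and $0<r<(1/8)\diam(E)$. The \emph{Riesz $(\beta,p)$-capacity density condition} requires that $R_{\beta,p}(E\cap\ol B)\ge c_0R_{\beta,p}(\ol B)$ for the same balls.
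\end{definition}

For complete geodesic spaces, the equivalence in the next theorem is part of \cite[Theorem~9.5]{CV}.

\begin{theorem}\label{t.Hdensity}
Let $1<p<\infty$ and $0<\beta\le1$. For a closed set $E\subset X$, the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $E$ satisfies the Haj{\l}asz $(\beta,p)$-capacity density condition.
\item[\textup{(ii)}] $E$ satisfies the content density condition \eqref{e.content} for some $0<q<\beta p$.
\end{enumerate}
If \textup{(i)} holds with a constant $c_0$, then \textup{(ii)} holds with $\beta p-q\gtrsim c_0^{1/(p-1)}$.
\end{theorem}

\begin{proof}
Assume (i). The radii $\rho$ in Theorem~\ref{t.gain} are less than $(1/8)\diam(E)$. By Lemma~\ref{l.ball}(b), that theorem applies with $a\approx c_0$. This gives (ii) and the bound for $q$.

Assume (ii). Let $B=B(x,r)$ with $x\in E$ and $0<r<(1/8)\diam(E)$, and put $F=E\cap\ol B$. Let $0\le u\le1$ be a test function for $\cp_{\beta,p}(F,2B)$, and let $g\in\D(u)\cap L^p(X)$. We must bound $\|g\|_p^p$ from below by a fixed multiple of $\cp_{\beta,p}(\ol B,2B)$. If $u_{2B}\ge1/2$, this is Lemma~\ref{l.ball}(c).

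Suppose that $u_{2B}<1/2$, and write $r_j=2^{-j}r$. Since $u$ is H\"older continuous, there is $n\in\N$ such that $u_{B(y,r_{n+1})}\ge3/4$ for all $y\in F$. By \eqref{e.tele} and \eqref{e.avg},
\[
\frac14\le|u_{B(y,r_{n+1})}-u_{B(y,r)}|+|u_{B(y,r)}-u_{2B}|\le C_1\sum_{j=0}^nr_j^\beta g_{B(y,r_j)}+C_1r^\beta g_{2B}
\]
for all $y\in F$, where $C_1=C_1(c_\mu)$. If $C_1r^\beta g_{2B}\ge1/8$, then $h(x,r)\lesssim\|g\|_p^p$ by \eqref{e.holder}. If not, Lemma~\ref{l.cover} applies to $f=8C_1g$ and gives
\[
c_1h_q(x,r)\le\Hf^{\mu,q}_r(F)\le Cr^{\beta p-q}\|g\|_p^p.
\]
In both cases $h(x,r)\le C(c_\mu,\beta,p,q,c_1)\|g\|_p^p$, and Lemma~\ref{l.ball}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.self}]
By Theorem~\ref{t.Hdensity}, the set $E$ satisfies \eqref{e.content} for some $0<q\le\beta p-c\,c_0^{1/(p-1)}$. If $\gamma s>q$, the same theorem with the parameters $(\gamma,s)$ gives the claim.
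\end{proof}

For Riesz capacities the argument needs no upper bound on $\beta$.

\begin{theorem}\label{t.Rdensity}
Let $1<p<\infty$ and $\beta>0$. Assume that $X$ is complete and that $\mu$ is $\sigma$-reverse doubling for some $\sigma>\beta p$. For a closed set $E\subset X$, the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $E$ satisfies the Riesz $(\beta,p)$-capacity density condition.
\item[\textup{(ii)}] $E$ satisfies the content density condition \eqref{e.content} for some $0<q<\beta p$.
\item[\textup{(iii)}] There is $0<q<\beta p$ such that $E$ satisfies the Riesz $(\gamma,s)$-capacity density condition for all $\gamma>0$ and $1<s<\infty$ with $\gamma s>q$.
\end{enumerate}
If $\beta\le1$, they are also equivalent to the Haj{\l}asz $(\beta,p)$-capacity density condition.
\end{theorem}

\begin{proof}
Assume (i), and let $x$, $w$, $\rho$ and $F$ be as in Theorem~\ref{t.gain}. We have $w\in B(x,20\rho)$ and $20\rho\le2\diam(X)$. Hence, by Lemma~\ref{l.RD},
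\[
T_x(\rho)\lesssim\phi_x(\rho)+T_x(20\rho)\lesssim(1+K)\phi_x(\rho).
\]
Lemma~\ref{l.riesz} and (i) now give
\[
L_\rho(F)\gtrsim R_{\beta,p}(F)\gtrsim c_0\Gamma(x,\rho)\gtrsim c_0(1+K)^{1-p}h(x,\rho).
\]
So (ii) follows from Theorem~\ref{t.gain}.

Assume (ii). Let $B=B(x,r)$ with $x\in E$ and $0<r<(1/8)\diam(E)$. The set $F=E\cap\ol B$ is compact, so $\Ha^{\mu,q}_r(F)=\Hf^{\mu,q}_r(F)$. Lemma~\ref{l.cover} with $n=\infty$ yields $L_r(F)\ge c\,h(x,r)$, where $0<c\le 1$ is independent of $B$. By Lemma~\ref{l.riesz} and \eqref{e.Gh},
\[
R_{\beta,p}(F)\gtrsim c\,\Gamma(x,r)\gtrsim c\,R_{\beta,p}(\ol B).
\]
This argument does not use reverse doubling, and it applies to every pair $(\gamma,s)$ with $s>1$ and $\gamma s>q$. Thus (iii) holds.

Clearly (iii) implies (i). The last claim follows from Theorem~\ref{t.Hdensity}.
\end{proof}

Theorems~\ref{t.self} and~\ref{t.Hdensity} fail for $p=1$. By \eqref{e.plane}, a line in $\R^2$ satisfies the Haj{\l}asz $(1,1)$-capacity density condition, but its segments have zero content in every codimension $q<1$. We end the section by showing that the size of the gain is optimal. A similar weight is used for another purpose in \cite[Example~7.6]{CILV}.

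\begin{example}\label{ex.rate}
Let $0<\beta\le 1$, $0<\varepsilon\le\beta p/2$ and $\alpha=\beta p-\varepsilon$. Take $X=\R$, $E=\{0,1\}$ and $d\mu=\dist(y,E)^{\alpha-1}\,dy$. Then $\mu(B(y,t))$ is comparable to $t(t+\dist(y,E))^{\alpha-1}$, with constants that depend only on $\beta p$. So $c_\mu$ can be chosen independently of $\varepsilon$.

Let $0<r<1/8$, let $u$ be a test function for $\cp_{\beta,p}(\{0\},B(0,2r))$, and let $g\in\D(u)\cap L^p(X)$. Put $t_j=2^{-j}\cdot8r$. The intervals $A_j=(-t_j,-t_j/2)$ are disjoint, $\mu(A_j)\approx t_j^\alpha$, and $Mg\ge g_{B(0,t_j)}$ in $A_j$. By \eqref{e.repr} with $D=4r$ and H\"older's inequality,
\[
1\lesssim\sum_{j=0}^\infty t_j^{\varepsilon/p}\|Mg\|_{L^p(A_j)}\le\Bigl(\sum_{j=0}^\infty t_j^{\varepsilon/(p-1)}\Bigr)^{1/p'}\|Mg\|_p\lesssim\varepsilon^{-1/p'}r^{\varepsilon/p}\|g\|_p.
\]
Thus $\cp_{\beta,p}(\{0\},B(0,2r))\gtrsim\varepsilon^{p-1}r^{-\varepsilon}\approx\varepsilon^{p-1}h(0,r)$. By symmetry and Lemma~\ref{l.ball}(a), the set $E$ satisfies the Haj{\l}asz $(\beta,p)$-capacity density condition with a constant $c_0\approx\varepsilon^{p-1}$.

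However, $\Hf^{\mu,q}_r(\{0\})=0$ for all $q<\alpha$. By Theorem~\ref{t.Hdensity}, the $(\gamma,s)$-condition fails whenever $\gamma s\le\beta p-\varepsilon$. Hence the gain is at most $\varepsilon\approx c_0^{1/(p-1)}$.
\end{example}

\section{Comparability with \texorpdfstring{$p$}{p}-capacity and Triebel--Lizorkin capacities}\label{s.other}

Since our results include $\beta=1$, they apply to the variational $p$-capacity $\cp_p(F,\Omega)$. This is the infimum of $\int_\Omega g^p\,d\mu$ over all $p$-weak upper gradients $g$ of Lipschitz functions $u$ with $u\ge1$ in $F$ and $u=0$ outside $\Omega$. Upper gradients and the $p$-Poincar\'e inequality are understood as in \cite{BB} and \cite[Section~7]{CILV}.

\begin{corollary}\label{c.pcap}
Let $1<p<\infty$ and $\beta=1$, and let $X$ be a complete space supporting a $p$-Poincar\'e inequality. Then Theorems~\ref{t.formula} and~\ref{t.iff} hold with $\cp_p$ in place of $\cp_{1,p}$, with constants that also depend on those in the Poincar\'e inequality. In particular, $\cp_p$ and $R_{1,p}$ are comparable in the sense of Theorem~\ref{t.iff}\textup{(i)} if and only if $\mu$ is $\sigma$-reverse doubling for some $\sigma>p$.
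\end{corollary}

\begin{proof}
By the theorem of Keith and Zhong \cite{KZ}, the space $X$ supports an $s$-Poincar\'e inequality for some $1\le s<p$. Under this condition, \cite[Theorem~7.5]{CILV} states that $\cp_p(F,\Omega)$ and $\cp_{1,p}(F,\Omega)$ are comparable, uniformly over bounded open sets $\Omega$ and closed sets $F\subset\Omega$.
\end{proof}

For $\beta<1$, the functions $U_n$ of Lemma~\ref{l.majorant} are more regular than we have needed so far. Let $0<\tau\le\infty$ and $\Lambda\ge2$, and let $F\subset\ol B$ be closed. Following \cite{LMV}, where $\tau\ge1$, define
\[
\cp_{\dot M^\beta_{p,\tau}}(F,2B,\Lambda B)=\inf\int_{\Lambda B}\bigl\|(g_k(y))_{k\in\Z}\bigr\|_{\ell^\tau}^p\,d\mu(y).
\]
The infimum is over all continuous $u\colon X\to\R$ with $u\ge1$ in $F$ and $u=0$ outside $2B$, and over all sequences of measurable functions $g_k\ge0$ such that
\begin{equation}\label{e.frac}
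|u(y)-u(z)|\le d(y,z)^\beta\bigl(g_k(y)+g_k(z)\bigr)
\end{equation}
whenever $y,z\in\Lambda B$ lie outside a fixed null set and $2^{-k-1}\le d(y,z)<2^{-k}$.

In $\R^n$, the independence of Triebel--Lizorkin capacities of the index $\tau$ is classical; see \cite[Section~4.4]{AH}. For the capacities above, it was proved in \cite{LMV} for $1<\tau\le\infty$ under reverse doubling with $\sigma>\beta p$. The next theorem covers all $\tau>0$ and has no condition on $\beta p$. Its assumption on $w$ holds, for instance, if $X$ is connected and $r<(1/8)\diam(X)$.

\begin{theorem}\label{t.TL}
Let $1<p<\infty$, $0<\beta<1$, $0<\tau\le\infty$ and $\Lambda\ge17$. Let $B=B(x,r)$, and assume that $4r\le d(x,w)\le8r$ for some $w\in X$. Then, for compact sets $F\subset\ol B$, the quantities
\[
\cp_{\dot M^\beta_{p,\tau}}(F,2B,\Lambda B),\qquad\cp_{\beta,p}(F,2B)\qquad\text{and}\qquad L_r(F)
\]
are comparable, with constants that depend only on $c_\mu$, $\beta$, $p$ and $\tau$.
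\end{theorem}

\begin{proof}
Let $u$ and $(g_k)$ be admissible for the first capacity, with a finite integral, and put $g=\chi_{\Lambda B}\sup_kg_k$. Then \eqref{e.haj} holds almost everywhere in $\Lambda B$. With $D=d(x,w)$, the proof of \eqref{e.repr} uses only the continuity of $u$ and inequality \eqref{e.haj} in $B(y,2D)\subset17B$. Hence, for $y\in F$,
\[
1\lesssim J^{2D}g(y)\lesssim J^{16r}g(y)\lesssim J^rg(y)+r^\beta g_{B(y,16r)}\le J^r(g+Mg)(y),
\]
where the last step uses that $Mg\ge g_{B(y,16r)}$ in $B(y,r)$. Thus $L_r(F)\lesssim\|g\|_p^p$, and so $L_r(F)\lesssim\cp_{\dot M^\beta_{p,\tau}}(F,2B,\Lambda B)$. The same computation gives $L_r(F)\lesssim\cp_{\beta,p}(F,2B)$, and the converse of this is Theorem~\ref{t.upper}.

It remains to bound the first capacity by $L_r(F)$. Let $f$, $G$ and the test function $U_n/b$ be as in the proof of Theorem~\ref{t.upper}. Put $\omega(t)=\min\{t^\beta,t^{\beta-1}\}$ for $t>0$, and $\omega(0)=0$. Let $2^{-k-1}\le d(y,z)<2^{-k}$, and suppose that $a=\delta_m(y)>\delta_m(z)$. Since $\delta_m(z)^\beta\ge a^{\beta-1}\delta_m(z)$ and $\delta_m$ is $1$-Lipschitz,
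\[
\delta_m(y)^\beta-\delta_m(z)^\beta\le\min\{a^\beta,a^{\beta-1}d(y,z)\}=d(y,z)^\beta\omega\bigl(a/d(y,z)\bigr)\le2\,d(y,z)^\beta\omega(2^ka).
\]
Therefore \eqref{e.frac} holds for $U_n$ with $g_k=2\sum_{m\le n}2^m\omega(2^k\delta_m)$.

Let $\theta=\min\{\tau,1\}$. Since $0<\beta<1$, we have $\sum_{k\in\Z}\omega(2^kt)^\theta\le C(\beta,\theta)$ for all $t>0$. Recalling that $\delta_m=0$ where $G\le2^m$, we get the pointwise bound
\[
\|(g_k)\|_{\ell^\tau}^\theta\le\sum_{k\in\Z}g_k^\theta\le2^\theta\sum_{m\le n}2^{m\theta}\sum_{k\in\Z}\omega(2^k\delta_m)^\theta\le C\sum_{m:\,2^m<G}2^{m\theta}\le C\,G^\theta.
\]
Hence $\cp_{\dot M^\beta_{p,\tau}}(F,2B,\Lambda B)\le C\|Mf\|_p^p\le C\|f\|_p^p$. Taking the infimum over $f$ completes the proof.
\end{proof}

\end{document}
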